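\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Sph}{\mathbb S}

\title[Axially symmetric rigidity by a trace inequality]
{Axially Symmetric Rigidity on $\Sph^N$ by a Trace Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B07, 35J61, 45C05, 53C18}
\keywords{$Q$-curvature-type equation, Beckner's inequality, rigidity, positive definite kernel}

\begin{document}

\begin{abstract}
We give a short proof that the equation
\[
\alpha P_Nu+(N-1)!\Bigl(1-\frac{e^{Nu}}{\int_{\Sph^N}e^{Nu}\,dw}\Bigr)=0\qquad\text{on }\Sph^N
\]
has no non-constant axially symmetric solution when $N\ge3$, $\alpha\ge\frac12$ and $\alpha\ne1$. The derivative of such a solution would be an eigenfunction, orthogonal to the constants, of a positive integral operator of trace one. Its eigenvalue and the Rayleigh quotient of the constants are both explicit, and their sum is too large for Bessel's inequality. One argument covers all dimensions, even and odd.
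\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The equation and its rigidity}

Let $dw$ be the rotation-invariant probability measure on $\Sph^N$, and let $\alpha>0$. This note concerns the $Q$-curvature-type equation
\begin{equation}\label{eq}
\alpha P_Nu+(N-1)!\Bigl(1-\frac{e^{Nu}}{\int_{\Sph^N}e^{Nu}\,dw}\Bigr)=0 .
\end{equation}
The operator $P_N$ is the GJMS operator of order $N$ on the round sphere. It annihilates constants and multiplies spherical harmonics of degree $k\ge1$ by $\Gamma(k+N)/\Gamma(k)$. Solutions are understood weakly in $H^{N/2}(\Sph^N)$. A solution is \emph{axially symmetric} if, after a rotation, it depends only on the coordinate $x=\xi_1$ of $\xi\in\Sph^N$.

The solutions of \eqref{eq} are the critical points of
\[
\mathcal J_{\alpha,N}(u)=\frac\alpha2\int_{\Sph^N}uP_Nu\,dw+(N-1)!\int_{\Sph^N}u\,dw-\frac{(N-1)!}{N}\log\int_{\Sph^N}e^{Nu}\,dw .
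\]
Beckner \cite{Be} proved that $\mathcal J_{1,N}\ge0$ on $H^{N/2}(\Sph^N)$. Chang and Yang \cite{CY} showed that $\mathcal J_{\alpha,N}$ stays bounded below for $\alpha>\frac12$ if $e^{Nu}dw$ is required to have its center of mass at the origin. The search for the best lower bound leads to the question of whether \eqref{eq} has non-constant solutions.

On $\Sph^2$, Gui and Wei \cite{GW} settled the axially symmetric case for $\alpha\ge\frac12$, and Gui and Moradifam \cite{GM} removed the symmetry assumption. In higher dimensions, Wei and Xu \cite{WX} treated $\alpha<1$ close to $1$. Axially symmetric solutions in dimensions $4$, $6$ and $8$ were studied in \cite{GHX4,GHXn,LWY,GLWY6}. Gui, Li, Wei and Ye proved the sharp constrained inequality for $N\ge3$, first with axial symmetry \cite{GLWYa} and then without it \cite{GLWYb}, by classifying the stable critical points. In \cite[Theorems 1.1 and 1.2]{GLWY} they proved the following theorem for even $N\ge4$ and for $N=3,5,7$.

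\begin{theorem}\label{main}
Let $N\ge3$, $\alpha\ge\frac12$ and $\alpha\ne1$. Then every axially symmetric solution of \eqref{eq} is constant.
\end{theorem}

Gui, Hu, Li, Wei, Xie and Ye \cite{GHLWXY} have since obtained the same conclusion for all $N\ge3$ without any symmetry. Our contribution is a much shorter proof of Theorem \ref{main}. It uses the symmetry in an essential way and does not recover their more general result.

\begin{remark}
Some restriction on $\alpha$ is needed. The functions $-\log(1-bx)$, $|b|<1$, solve \eqref{eq} for $\alpha=1$. On $\Sph^4$ there are non-constant axially symmetric solutions for $\frac15<\alpha<\frac12$; see \cite{GHX4}.
\end{remark}

\subsection{Main ideas of the proof}

The proof in \cite{GLWY} combines a weighted $\ell^2$ bound for the Gegenbauer coefficients of $(1-x^2)u'$ with an estimate of a cubic term. That estimate needs a long integration-by-parts identity for even $N$ and a separate computation for each of $N=3,5,7$. The proof in \cite{GHLWXY} compares two bounds for the maximum of the normalized density $e^{Nu}/\int e^{Nu}dw$. The lower bound comes from a spectral gap. The upper bound comes from an eigenvalue estimate for the second moments and a recursion for all higher moments, with further estimates and two numerical cases when $N=3$.

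We need no a priori estimate on the solution. To a solution $u$ we attach a positive operator $T$ of trace $1$, acting on functions of $x$, and compute two exact quantities.
\begin{itemize}
\item Rotating the axis of symmetry shows that $Tu'=\frac{(N-1)\alpha}{N}u'$.
\item A Pohozaev-type identity gives the Rayleigh quotient of the function $1$. It is at least $1-\frac{2\alpha}{N}$ when $\alpha\ge\frac12$.
\end{itemize}
The Kazdan--Warner identity says that $1$ and $u'$ are orthogonal. If $u'\not\equiv0$, the two quantities must therefore add up to less than the trace, which is impossible for $N\ge3$.

Several ingredients come from earlier work, and we reprove them below. Up to a constant factor, the kernel of $T$ and its diagonal values are those of \cite[Lemma 2.2]{GLWYa}. The proof of \cite[Theorem 3.1]{GLWYa} contains an equivalent form of \eqref{T1}, and it sums a Cauchy--Schwarz inequality against this diagonal in order to bound a second moment. Lemmas \ref{green} and \ref{identities} follow \cite[Section 3]{GLWYb} and \cite[Section 2]{GHLWXY}. Differentiating along rotations is a familiar device, used on $\Sph^2$ in \cite{GL}. Controlling eigenvalues in one angular sector by a trace is the idea behind Bargmann's bound \cite{Ba,Sch}. The step that we have not seen elsewhere is to recognize $u'$ as an eigenfunction of this kernel and to apply the trace bound to the pair $1,u'$.

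\subsection{Outline of the paper}

Section \ref{prelim} rewrites \eqref{eq} as an integral equation and derives two moment identities. Section \ref{kernel} introduces $T$, proves the trace inequality and evaluates $T$ on the two test functions. Theorem \ref{main} is deduced in Section \ref{proof}.

\section{Preliminaries}\label{prelim}

From now on $N\ge3$, and $u=u(x)$ is an axially symmetric solution of \eqref{eq} with $\alpha>0$ and $\alpha\ne1$. For $\xi,\eta\in\Sph^N$ we write
\[
x=\xi_1,\qquad y=\eta_1,\qquad r=\sqrt{1-x^2},\qquad s=\sqrt{1-y^2},\qquad t=\xi\cdot\eta .
\]
Integrals without limits are over $\Sph^N$. We set
\[
\rho=\frac{e^{Nu}}{\int e^{Nu}\,dw},\qquad d\mu=\rho\,dw,\qquad a=\int(1-x^2)\,d\mu\in(0,1).
\]

\subsection{The Green representation}

\begin{lemma}\label{green}
The function $u$ belongs to $C^1(\Sph^N)$, and there is a constant $C$ such that
\begin{equation}\label{rep}
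\alpha u(\xi)=C-\int\log(1-\xi\cdot\eta)\,\rho(\eta)\,dw(\eta).
\end{equation}
This formula may be differentiated once under the integral sign.
\end{lemma}

\begin{proof}
Let $d\sigma$ be the probability measure on $(-1,1)$ proportional to $(1-z^2)^{N/2-1}dz$. By the Funk--Hecke formula \cite[Theorem 2.39]{Mo}, the kernel $-\log(1-\xi\cdot\eta)$ multiplies spherical harmonics of degree $k$ by $-\int_{-1}^1\log(1-z)F_k(z)\,d\sigma$, where $F_k$ is given by Rodrigues' formula
\[
(1-z^2)^{N/2-1}F_k(z)=\frac{(-1)^k\,\Gamma(\frac N2)}{2^k\,\Gamma(k+\frac N2)}\frac{d^k}{dz^k}(1-z^2)^{k+N/2-1}.
\]
For $k\ge1$, integrating by parts $k$ times and evaluating a beta integral, we find that this multiplier is
\[
\frac{\Gamma(k)\Gamma(\frac N2)}{2^k\,\Gamma(k+\frac N2)}\int_{-1}^1(1+z)^k\,d\sigma=(N-1)!\,\frac{\Gamma(k)}{\Gamma(k+N)} .
\]
Beckner's inequality applied to $2u$ gives $\rho\in L^2$. Since $\alpha P_Nu=(N-1)!(\rho-1)$, comparing spherical harmonic components proves \eqref{rep}. Finally, $|\nabla_\xi\log(1-\xi\cdot\eta)|\le2/|\xi-\eta|$. As $N\ge3$, the kernel and its gradient lie in $L^2(dw(\eta))$, and they depend continuously on $\xi$ in that norm. This gives the remaining assertions.
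\end{proof}

\subsection{Integral identities}

Put $G=\nabla x\cdot\nabla u=(1-x^2)u'$.

\begin{lemma}\label{identities}
We have
\begin{gather}
\int G\,d\mu=\int x\,d\mu=0,\label{KW}\\
\iint\frac{(x-y)^2}{1-t}\,d\mu(\xi)\,d\mu(\eta)=2(1-\alpha)(1-a)+\frac{2\alpha a}{N}.\label{Poh}
\end{gather}
\end{lemma}

\begin{proof}
Since $\nabla\rho=N\rho\nabla u$, $\Delta x=-Nx$ and $|\nabla x|^2=1-x^2$, the divergence theorem for the fields $\rho\nabla x$ and $\rho x\nabla x$ gives
\begin{equation}\label{div}
\int G\,d\mu=\int x\,d\mu,\qquad \int xG\,d\mu=1-a-\frac aN .
\end{equation}
Next we differentiate \eqref{rep} along $\nabla x$. Because $\nabla x\cdot\nabla_\xi t=y-xt=x(1-t)-(x-y)$, we get
\begin{equation}\label{G}
\alpha G(x)=x-\int\frac{x-y}{1-t}\,d\mu(\eta).
\end{equation}
The integrand is antisymmetric in $(\xi,\eta)$ and is bounded in absolute value by $2/|\xi-\eta|$. Integrating \eqref{G} against $d\mu$ and against $x\,d\mu$, and symmetrizing, we obtain
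\[
\alpha\int G\,d\mu=\int x\,d\mu,\qquad
\alpha\int xG\,d\mu=1-a-\frac12\iint\frac{(x-y)^2}{1-t}\,d\mu\,d\mu .
\]
Comparison with \eqref{div} proves \eqref{Poh} and, since $\alpha\ne1$, also \eqref{KW}.
\end{proof}

\section{Kernel estimates}\label{kernel}

Suppose that $\xi=(x,r,0,\dots,0)$ and that $\eta$ is uniformly distributed on the parallel $\{\eta_1=y\}$. Then
\[
\eta_2=s\cos\theta,\qquad t=xy+rs\cos\theta,
\]
where $\theta\in(0,\pi)$ has probability density proportional to $\sin^{N-2}\theta$. We denote the average over $\theta$ by $\langle\,\cdot\,\rangle$; note that odd powers of $\cos\theta$ have average zero. For $x,y\in(-1,1)$ define
\[
K(x,y)=\Bigl\langle\frac{\sin^2\theta}{1-xy-rs\cos\theta}\Bigr\rangle .
\]
On the diagonal,
\begin{equation}\label{diag}
(1-x^2)K(x,x)=\langle1+\cos\theta\rangle=1 .
\end{equation}
Let $\mathcal H$ be the real Hilbert space of functions of $x$ with inner product
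\[
(f,h)=\int fh\,(1-x^2)\,d\mu,
\]
and set
\[
Tf(x)=\int K(x,y)f(y)(1-y^2)\,d\mu(\eta).
\]
Observe that $\|1\|^2=a$, $\|1/r\|=1$ and $\|u'\|^2=\int|\nabla u|^2d\mu<\infty$.

\subsection{The trace inequality}

\begin{proposition}\label{trace}
The operator $T$ is bounded on $\mathcal H$. If $f,h\in\mathcal H$ are orthonormal, then
\[
(Tf,f)+(Th,h)<1 .
\]
\end{proposition}

\begin{proof}
Expand $1/(1-xy-rs\cos\theta)$ in powers of $xy$ and $rs\cos\theta$, multiply by $\sin^2\theta$, and average. The odd powers of $\cos\theta$ drop out, leaving
\begin{equation}\label{series}
K(x,y)=\sum_{i,j\ge0}p_{ij}(x)p_{ij}(y),\qquad
p_{ij}(x)=\Bigl[\binom{i+2j}{i}\langle\sin^2\theta\cos^{2j}\theta\rangle\Bigr]^{1/2}x^i(1-x^2)^j .
\end{equation}
To justify this, note that $|xy|+rs\le1$. Hence, before averaging, the absolute values of the terms add up to
\[
\frac{\sin^2\theta}{1-|xy|-rs|\cos\theta|}\le\frac{\sin^2\theta}{rs(1-|\cos\theta|)}\le\frac2{rs}.
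\]
Since $1/r\in\mathcal H$, the same bound shows that $T$ is bounded and that \eqref{series} may be integrated term by term. Using also \eqref{diag}, we obtain
\[
(Tf,f)=\sum_{i,j}(p_{ij},f)^2,\qquad
\sum_{i,j}\|p_{ij}\|^2=\int(1-x^2)K(x,x)\,d\mu=1 .
\]
By Bessel's inequality,
\[
(p_{ij},f)^2+(p_{ij},h)^2\le\|p_{ij}\|^2,
\]
with equality only if $p_{ij}$ lies in the plane spanned by $f$ and $h$. The functions $p_{00},p_{10},p_{20}$ are nonzero multiples of $1,x,x^2$, so they do not all lie in that plane. Summing over $i,j$ completes the proof.
\end{proof}

\subsection{Two test functions}

\begin{proposition}\label{test}
We have
\begin{gather}
Tu'=\frac{(N-1)\alpha}{N}\,u',\label{Tu}\\
(T1,1)=\Bigl(1-\frac{2\alpha}N\Bigr)a+(2\alpha-1)(1-a).\label{T1}
\end{gather}
\end{proposition}

\begin{proof}
Let $O_\varepsilon$ be the rotation of the $(\xi_1,\xi_2)$-plane with $(O_\varepsilon\xi)_1=\xi_1\cos\varepsilon+\xi_2\sin\varepsilon$. By \eqref{rep} and a change of variables,
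\[
\alpha u(O_\varepsilon\xi)=C-\int\log(1-\xi\cdot\eta)\,\rho(O_\varepsilon\eta)\,dw(\eta).
\]
Since $\rho\in C^1(\Sph^N)$, we may differentiate at $\varepsilon=0$ to get
\[
\alpha\,\xi_2u'(x)=-N\int\log(1-t)\,\eta_2u'(y)\,d\mu(\eta).
\]
Take $\xi=(x,r,0,\dots,0)$ with $|x|<1$, and average over the parallels:
\begin{equation}\label{rot}
\alpha\,r\,u'(x)=-N\int\bigl\langle\cos\theta\,\log(1-t)\bigr\rangle\,s\,u'(y)\,d\mu(\eta).
\end{equation}
Now $(N-1)\cos\theta\sin^{N-2}\theta=\partial_\theta\sin^{N-1}\theta$ and $\partial_\theta\log(1-t)=rs\sin\theta/(1-t)$. One integration by parts in $\theta$ therefore gives
\[
-\bigl\langle\cos\theta\,\log(1-t)\bigr\rangle=\frac{rs}{N-1}K(x,y).
\]
Substituting this in \eqref{rot} and dividing by $r$ proves \eqref{Tu}.

For \eqref{T1}, the relation $(x-y)^2+r^2s^2=(1-xy)^2$ implies
\[
(x-y)^2+r^2s^2\sin^2\theta=(1-t)(1-xy+rs\cos\theta).
\]
Dividing by $1-t$ and averaging, we find
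\[
r^2s^2K(x,y)=1-xy-\Bigl\langle\frac{(x-y)^2}{1-t}\Bigr\rangle .
\]
Integrate against $d\mu(\xi)\,d\mu(\eta)$. As $\mu$ is axially symmetric, \eqref{KW} and \eqref{Poh} give
\[
(T1,1)=1-\iint\frac{(x-y)^2}{1-t}\,d\mu\,d\mu=1-2(1-\alpha)(1-a)-\frac{2\alpha a}{N},
\]
which is \eqref{T1}.
\end{proof}

\section{Proof of the rigidity theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $u$ is not constant, so that $u'\ne0$ in $\mathcal H$. By \eqref{KW}, we have $(u',1)=\int G\,d\mu=0$. Apply Proposition \ref{trace} to the orthonormal pair $1/\sqrt a$ and $u'/\|u'\|$. By Proposition \ref{test},
\[
\Bigl(1-\frac{2\alpha}N\Bigr)+(2\alpha-1)\frac{1-a}{a}+\frac{(N-1)\alpha}{N}<1,
\]
that is,
\begin{equation}\label{final}
(2\alpha-1)\frac{1-a}{a}+\frac{(N-3)\alpha}{N}<0 .
\end{equation}
For $\alpha\ge\frac12$ and $N\ge3$, both terms on the left are nonnegative. This contradiction proves the theorem.
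\end{proof}

\begin{remark}
The derivation of \eqref{final} did not use $\alpha\ge\frac12$. For $0<\alpha<\frac12$ it shows that every non-constant axially symmetric solution satisfies
\[
\int(1-x^2)\,d\mu<\frac{N(1-2\alpha)}{N-(N+3)\alpha}.
\]
For $N\ge4$, the measures $\mu$ of such solutions must therefore concentrate at the poles as $\alpha\uparrow\frac12$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} V. Bargmann, \emph{On the number of bound states in a central field of force}, Proc. Nat. Acad. Sci. U.S.A. \textbf{38} (1952), 961--966.

\bibitem{Be} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. (2) \textbf{138} (1993), 213--242.

\bibitem{CY} S.-Y. A. Chang and P. C. Yang, \emph{Extremal metrics of zeta function determinants on $4$-manifolds}, Ann. of Math. (2) \textbf{142} (1995), 171--212.

\bibitem{GL} N. Ghoussoub and C.-S. Lin, \emph{On the best constant in the Moser--Onofri--Aubin inequality}, Comm. Math. Phys. \textbf{298} (2010), 869--878.

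\bibitem{GHLWXY} C. Gui, Y. Hu, T. Li, J. Wei, Z. Xie and Z. Ye, \emph{Rigidity of a $Q$-curvature-type problem on $\Sph^N$ in every dimension $N\ge3$}, arXiv:2610.11338.

\bibitem{GHX4} C. Gui, Y. Hu and W. Xie, \emph{Improved Beckner's inequality for axially symmetric functions on $\Sph^4$}, arXiv:2109.13390.

\bibitem{GHXn} C. Gui, Y. Hu and W. Xie, \emph{Improved Beckner's inequality for axially symmetric functions on $\Sph^n$}, arXiv:2109.13924.

\bibitem{GLWY6} C. Gui, T. Li, J. Wei and Z. Ye, \emph{On Beckner's inequality for axially symmetric functions on $\Sph^6$}, arXiv:2304.04955.

\bibitem{GLWYa} C. Gui, T. Li, J. Wei and Z. Ye, \emph{Sharp Beckner's inequalities for axially symmetric functions on $\Sph^N$}, arXiv:2608.11126.

\bibitem{GLWYb} C. Gui, T. Li, J. Wei and Z. Ye, \emph{A positive answer to the generalized Chang--Yang conjecture on $\Sph^N$}, arXiv:2608.13497.

\bibitem{GLWY} C. Gui, T. Li, J. Wei and Z. Ye, \emph{Axially symmetric rigidity for a $Q$-curvature-type equation on $\Sph^N$}, arXiv:2609.26227.

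\bibitem{GM} C. Gui and A. Moradifam, \emph{The sphere covering inequality and its applications}, Invent. Math. \textbf{214} (2018), 1169--1204.

\bibitem{GW} C. Gui and J. Wei, \emph{On a sharp Moser--Aubin--Onofri inequality for functions on $S^2$ with symmetry}, Pacific J. Math. \textbf{194} (2000), 349--358.

\bibitem{LWY} T. Li, J. Wei and Z. Ye, \emph{On sharp Beckner's inequality for axially symmetric functions on $\Sph^4$}, arXiv:2212.04099.

\bibitem{Mo} M. Morimoto, \emph{Analytic Functionals on the Sphere}, Transl. Math. Monogr. \textbf{178}, Amer. Math. Soc., 1998.

\bibitem{Sch} J. Schwinger, \emph{On the bound states of a given potential}, Proc. Nat. Acad. Sci. U.S.A. \textbf{47} (1961), 122--129.

\bibitem{WX} J. Wei and X. Xu, \emph{On conformal deformations of metrics on $S^n$}, J. Funct. Anal. \textbf{157} (1998), 292--325.

\end{thebibliography}

\end{document}
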